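\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbb F}
\def\PG{{\rm PG}}
\def\PGaL{{\rm P\Gamma L}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\Aut{{\rm Aut}}
\def\oU{\overline U}

\title{\bf Linear sets of pseudoregulus type and the classification
of maximum scattered linear sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scattered $\F_q$--linear sets of pseudoregulus type of $\PG(2n-1,q^t)$
have been classified starting from a family of lines of weight $t$ and
from two transversal spaces. We show that the transversal spaces need not
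be assumed, and that a fraction of about $q^{-t}$ of the lines suffices;
for $n\geq 4$ the exact threshold is found. We then classify all maximum
scattered $\F_q$--linear sets of $\PG(r-1,q^4)$, for every $r$ and $q$: up
to projectivities they correspond to the similarity classes of $r\times r$
matrices over $\F_q$ with no eigenvalue in $\F_q$. For every $t\geq 5$ the
same classification problem is wild.
\end{abstract}

\noindent{\bf Keywords:} linear set, pseudoregulus, scattered subspace,
MRD code

\section{Introduction}

A scattered $\F_q$--linear set of $\PG(r-1,q^t)$ has rank at most $rt/2$
\cite{BL}, and it is called {\it maximum scattered} when this rank is
attained. Put $[n]_s=(q^{sn}-1)/(q^s-1)$. Following Lunardon, Marino,
Polverino and Trombetti \cite{LMPT}, a maximum scattered linear set $L$ of
$\PG(2n-1,q^t)$, $n\geq 2$, is of {\it pseudoregulus type} if
\begin{itemize}
\item[(i)] there are $[n]_t$ pairwise disjoint lines of weight $t$ in $L$;
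\item[(ii)] exactly two $(n-1)$--dimensional subspaces disjoint from $L$
meet all these lines.
\end{itemize}
The main result of \cite{LMPT} (Theorems 3.12 and 3.13 there) is that such
a set is defined by the graph of a semilinear map, and that for $t\geq 3$
these sets form $\varphi(t)/2$ orbits of the collineation group. It extends
the case $t=3$, where every maximum scattered linear set is of this type
\cite{MPT,LV}. Napolitano, Polverino, Zini and Zullo \cite{NPZZ} obtained
the analogue for $h$--dimensional subspaces in place of lines, again under
a hypothesis on transversal spaces.

For $t\geq 4$ there are other maximum scattered linear sets. Those of
$\PG(1,q^4)$ were classified by Csajb\'ok and Zanella \cite{CZ}, and those
of $\PG(1,q^5)$ by Longobardi and Pepe \cite{LoPe}. In higher dimension
many constructions are available (see e.g.\ \cite{BBL,BMN,BGM,Gi}) but, as
far as we know, no classification for any $t\geq 4$.

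In this paper we first weaken the hypotheses of the theorem of \cite{LMPT},
and then drop both (i) and (ii). In Section \ref{sec:pseudo} we prove that
(i) alone forces a linear set of rank $nt$ spanning the space, scattered or
not, to be the graph of a semilinear map (Theorem \ref{thm:notrans}). For a
scattered linear set of any rank we describe all the lines of weight $t$
(Theorem \ref{thm:long}). It follows that, for $n\geq 4$ and $t\geq 3$, more
than $[n-1]_t+1$ such lines force the set to be of pseudoregulus type
(Corollary \ref{cor:threshold}). For $t\geq4$ this is best possible, except
for two pairs $(q,t)$ where the exact value is smaller by one (Theorem
\ref{thm:sharp}). The results of Section \ref{sec:pseudo} are proved in the
generality of \cite{NPZZ}.

Our main result is in Section \ref{sec:four}. For all $r\geq 2$ and all $q$,
the maximum scattered linear sets of $\PG(r-1,q^4)$ correspond, up to
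projectivities, to the similarity classes of $r\times r$ matrices over
$\F_q$ without eigenvalues in $\F_q$ (Theorem \ref{thm:main}). We give
canonical forms and the exact number of orbits under the collineation group
(Corollary \ref{cor:count}). The value $t=4$ is the last one for which a
classification in all dimensions can be expected: in Section
\ref{sec:class} we show that for every $t\geq 5$ and every $q$ the problem
is {\it wild}, i.e.\ it contains the classification of pairs of matrices up
to simultaneous similarity (Theorem \ref{thm:wild}).

The point of view comes from representation theory. The proof of Theorem
\ref{thm:long} adapts the usual Schur lemma for stable representations
\cite[Section 4]{Re}. Subspaces over $\F_q$ of $\F_{q^4}$--spaces are
representations of a tame species in the sense of Dlab and Ringel
\cite{DR}, and after extending scalars they give instances of the four
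subspace problem of Gelfand and Ponomarev \cite{GP}. This suggested Theorem
\ref{thm:main}, but our proof does not use these theories.

\section{Preliminary results}

Throughout, $q=p^e$ with $p$ prime, $K=\F_q$, $E=\F_{q^t}$ with $t\geq 2$,
and $\sigma$ is the automorphism $x\mapsto x^q$ of $E$. Automorphisms act
entrywise on vectors and matrices, and $\dim$ denotes vector dimension over
$E$.

A {\it pair} $(V,U)$ consists of a finite dimensional $E$--space $V$ and a
$K$--subspace $U$ of $V$. A {\it morphism} $(V,U)\to(V',U')$ is an
$E$--linear map $g:V\to V'$ with $g(U)\subseteq U'$. We usually omit $V$,
and write $\Hom(U,U')$, $\End(U)$, $U\cong U'$, $U\oplus U'$ and $U^n$ for
the corresponding notions for pairs.

The {\it linear set} $L_U$ consists of the points $Eu$ with $0\neq u\in U$,
and its {\it rank} is $\dim_KU$. The {\it weight} of an $E$--subspace $T$
is $w(T)=\dim_K(U\cap T)$. We say that $U$ and $L_U$ are
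{\it $h$--scattered} if $w(T)\leq\dim T$ whenever $\dim T\leq h$ (we do not
require $U$ to span $V$), and {\it scattered} if $h=1$. Direct sums of
scattered pairs are scattered. We need the following known facts; for the
first one, apply the quoted bounds to $U\cap T$ in its span.

\begin{theorem}[{\cite[Section 4]{BL}, \cite[Theorem 2.3]{CMPZ}}]
\label{thm:bound}
If $U$ is $h$--scattered and $t\geq h+1$, then
$w(T)\leq t\dim T/(h+1)$ for every $E$--subspace $T$. If $U$ is maximum
scattered in $E^r$, every hyperplane has weight $rt/2-t$ or $rt/2-t+1$.
\end{theorem}

The next lemma allows us to work with subspaces instead of point sets.

\begin{lemma}\label{lem:rigid}
Let $U,U'$ be maximum scattered in $E^r$, where either $r\geq 4$, or
$r\geq2$ and $t=4$. Then $L_U$ and $L_{U'}$ are projectively equivalent if
and only if $U\cong U'$, and they are $\PGaL$--equivalent if and only if
$U^\tau\cong U'$ for some $\tau\in\Aut(E)$.
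\end{lemma}

\begin{proof}
It suffices to show that $L_U=L_W$, with $W$ maximum scattered, implies
$U\cong W$. For $r=2$ and $t=4$ this is \cite[Theorems 3.4 and 4.3]{CZ}.
Let $r\geq3$ and $k=rt/2$. As $W$ is scattered, the nonzero subspaces
$U\cap\lambda W$, $\lambda\in E^*/K^*$, form a partition of $U$ into
$m<q^t$ parts. We prove that $m=1$, so that $U=\lambda W$.

Suppose $m>1$, and let $d$ be the largest dimension of a part. From
$m(q^d-1)\geq q^k-1$ we get $m>q^{k-d}$. The other parts have dimension at
most $k-d$ and cover $q^k-q^d$ vectors, so $m>q^d$. Thus $m>q^{k/2}$, which
is impossible for $r\geq 4$.

Let $r=3$ and $t=4$. Every line has weight $2$ or $3$, and counting points
shows that $q^4-q^2-q$ of the $q^4+1$ lines through a point of $L_U$ have
weight $2$. Let $u,v$ be a $K$--basis of $U\cap\ell$ for such a line
$\ell$, with $u\in\lambda W$ and $v\in\mu W$. The line $\ell$ has weight
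$2$ also in $W$, so $\lambda^{-1}u,\mu^{-1}v$ is a $K$--basis of
$W\cap\ell$. Since a nonzero multiple of $u+v$ lies in $W$, we get
$\lambda/\mu\in K$. Hence every part defines at least
$1+q(q^4-q^2-q)>q^2+q+1$ points, and so has dimension at least $4$. As
$k=6$, we have $m=1$.
\end{proof}

\section{Linear sets of pseudoregulus type and their subspaces of weight $t$}
\label{sec:pseudo}

For $I\subseteq\mathbb Z/t\mathbb Z$ put
$$R_I=\{(x^{\sigma^i})_{i\in I}:x\in E\}\subseteq E^{|I|},\qquad
R=R_{\{0,1\}}.$$
Translating $I$ does not change the isomorphism class of $R_I$. The pair
$R_{\{0,a\}}$ is scattered if and only if $\gcd(a,t)=1$, and in this case
$R_{\{0,a\}}^n$ defines a linear set of pseudoregulus type
\cite[Theorem 3.5]{LMPT}. For $|I|=h+1$ and $n\geq2$, the linear set
defined by $R_I^n$ is of $h$--pseudoregulus type in the sense of
\cite[Section 3]{NPZZ}.

\begin{lemma}\label{lem:field}
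Let $\dim_KU=nt$ and let $U$ span $V$, with $\dim V=(h+1)n$. If the
$K$--algebra $\End(U)$ has a subalgebra $D$ which is a field of order
$q^{nt}$, then $U\cong R_I^n$ for some $I$ with $|I|=h+1$.
\end{lemma}

\begin{proof}
Identify $D$ with $\F_{q^{nt}}\supseteq E$, and fix $0\ne u\in U$. Then
$U=Du$, so $V$ is a cyclic module over $E\otimes_KD$ generated by $u$. The
map $\lambda\otimes x\mapsto(\lambda x^{q^i})_{0\leq i<t}$ identifies this
algebra with the product of $t$ copies of $D$. Therefore $V$ is the product
of $h+1$ of these copies, indexed by a set $I$, and
$U=\{(x^{q^i})_{i\in I}:x\in D\}$. Now take an $E$--basis $b_1,\dots,b_n$
of $D$, and use the basis $b_1^{q^i},\dots,b_n^{q^i}$ in the $i$--th copy.
\end{proof}

\begin{theorem}\label{thm:notrans}
Let $n\geq 2$ and let $L_U$ be a linear set of rank $nt$ spanning
$\PG((h+1)n-1,q^t)$. If there are $[n]_t$ pairwise disjoint
$h$--dimensional projective subspaces of weight $t$, then $U\cong R_I^n$
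for some $I$ with $|I|=h+1$. In particular, a maximum scattered linear set
of $\PG(2n-1,q^t)$ satisfying {\rm(i)} is of pseudoregulus type.
\end{theorem}

\begin{proof}
The given subspaces meet $U$ in the members of a spread $\mathcal S$ of
$U$. A sum of $j<n$ members meets at most $[jt]_1<[n]_t$ members
nontrivially. Hence any two distinct members occur in a decomposition
$U=X_1\oplus\dots\oplus X_n$ with all $X_j\in\mathcal S$. The $E$--spans of
the $X_j$ have dimension at most $h+1$ and generate $V$, so their sum is
direct. Thus the projections of $U$ onto the $X_j$ come from elements of
$\End(U)$.

Let $0\neq u\in X\in\mathcal S$ and $v\in U\setminus X$. The vectors $v$
and $u+v$ lie in distinct members $Y$ and $Y'$. In a decomposition
containing $Y$ and $Y'$, the projection onto $Y$ maps $u=(u+v)-v$ to $-v$.
So $\End(U)u$ contains $U\setminus X$, and hence equals $U$. This shows
that $U$ is a simple $\End(U)$--module, and it is faithful because $U$
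spans $V$. By Wedderburn's theorems, $\End(U)$ is the algebra of all
$F$--linear maps of $U$ for some finite field $F\supseteq K$. It therefore
contains a field of order $|U|$ extending $F$, and Lemma \ref{lem:field}
applies.
\end{proof}

Now let $t\geq h+2$ and let $U$ be $h$--scattered, of any rank. We call an
$E$--subspace $\ell$ {\it long} if $\dim\ell=h+1$ and $w(\ell)=t$; the
isomorphism class of the pair $(\ell,U\cap\ell)$ is its {\it type}. For
$h=1$ the long subspaces are the lines of weight $t$, and the fact that
$\End(W)$ below is a field is known (see \cite{LZ}).

\begin{lemma}\label{lem:schur}
Let $W$ be $h$--scattered of rank $t\geq h+2$ in $E^{h+1}$, and let $U$ be
$h$--scattered. Every nonzero $g\in\Hom(W,U)$ is an isomorphism onto
$(\ell,U\cap\ell)$ for some long subspace $\ell$. Moreover
$\End(W)\cong\F_{q^s}$ with $s\mid t$, and $s=t$ if and only if
$W\cong R_I$ for some $I$.
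\end{lemma}

\begin{proof}
If $d=\dim\ker g$ satisfied $1\leq d\leq h$, then
$$t=\dim_K(W\cap\ker g)+\dim_Kg(W)\leq d+(h+1-d)<t.$$
So $g$ is injective, and its image has weight exactly $t$ by Theorem
\ref{thm:bound}. Taking $U=W$, we see that $\End(W)$ is a finite division
ring, hence a field, over which $W$ is a vector space. The last assertion
follows from Lemma \ref{lem:field} and from the endomorphisms
${\rm diag}(\lambda^{\sigma^i})_{i\in I}$, $\lambda\in E$, of $R_I$.
\end{proof}

\begin{theorem}\label{thm:long}
Let $U$ be $h$--scattered and $t\geq h+2$. Let $\ell_1,\dots,\ell_m$ be a
maximal family of long subspaces whose sum $T$ is direct. Suppose that it
has $n_i$ members of type $W_i$, where $W_1,\dots,W_k$ are pairwise
nonisomorphic, and let $\End(W_i)\cong\F_{q^{s_i}}$. Then $T$ contains all
long subspaces, $(T,U\cap T)\cong\bigoplus_iW_i^{n_i}$, and the number of
long subspaces is
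$$[n_1]_{s_1}+\dots+[n_k]_{s_k}.$$
\end{theorem}

\begin{proof}
By Theorem \ref{thm:bound} we have $w(T)\leq mt$, so
$U\cap T=\bigoplus_j(U\cap\ell_j)$. Suppose that a long subspace $\ell$ is
not contained in $T$. By maximality, $d=\dim(\ell\cap T)$ satisfies
$1\leq d\leq h$, and then
$$w(\ell+T)\geq mt+t-d>mt+t-\frac{td}{h+1}=\frac{t\dim(\ell+T)}{h+1},$$
a contradiction. Hence, for $W$ as in Lemma \ref{lem:schur},
$\Hom(W,U)=\bigoplus_i\Hom(W,W_i)^{n_i}$. This space has $q^{s_in_i}$
elements if $W\cong W_i$, and it is zero if $W$ is isomorphic to no $W_i$.
Each long subspace of type $W_i$ is the image of exactly $q^{s_i}-1$
nonzero morphisms, which gives the formula.
\end{proof}

\begin{cor}\label{cor:threshold}
Let $n\geq 2$, $t\geq h+2$, and let $s$ be the largest proper divisor of
$t$. If an $h$--scattered linear set $L_U$ of $\PG((h+1)n-1,q^t)$ has more
than
$$\max\{[n-1]_t+1,\ [n]_s\}$$
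long subspaces, then $U\cong R_I^n$ for some $I$; for $h=1$, $L_U$ is of
pseudoregulus type. If $n\geq 4$, the maximum equals $[n-1]_t+1$.
\end{cor}

\begin{proof}
In Theorem \ref{thm:long} we have $\sum n_i\leq n$. For $a,b\geq1$,
$$[a]_t+[b]_t\leq[a+b-1]_t+1\leq[a+b]_t.$$
So there are at most $[n-1]_t+1$ long subspaces unless $k=1$ and $n_1=n$.
In that case $U\cong W_1^n$, and $[n]_{s_1}>[n]_s$ forces $s_1=t$; now use
Lemma \ref{lem:schur}. Finally, if $n\geq 4$, then
$[n]_s<q^{sn}\leq q^{t(n-2)}\leq[n-1]_t$.
\end{proof}

\section{A class of maximum scattered $\F_q$--linear sets of $\PG(2n-1,q^t)$}
\label{sec:class}

Let $t\geq 4$, and let $B=(B_3,\dots,B_{t-1})$ be a list of strictly upper
triangular $n\times n$ matrices over $K$. Put
$$f_B(x)=x^\sigma+\sum_{j=3}^{t-1}B_jx^{\sigma^j},\qquad
S_B=\{(x,f_B(x)):x\in E^n\}\subseteq E^n\times E^n.$$
Subspaces of a similar shape, with an invertible monomial matrix as
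coefficient, are studied in \cite{BGM}.

\begin{prop}\label{prop:triang}
The subspace $S_B$ is maximum scattered. If $B'$ is another such list, of
size $n'$, then the morphisms $S_B\to S_{B'}$ are the maps
$(x,x')\mapsto(Px,P^\sigma x')$, where $P$ is an $n'\times n$ matrix over
$E$ such that
\begin{equation}\label{eq:hom}
B'_jP^{\sigma^j}=P^\sigma B_j\qquad(3\leq j\leq t-1).
\end{equation}
\end{prop}

\begin{proof}
Suppose $f_B(\lambda x)=\lambda f_B(x)$ with $x\neq0$. Looking at the last
nonzero coordinate of $x$, we get $\lambda^\sigma=\lambda$. So $S_B$ is
scattered.

The map $(x,x')\mapsto(Px+Qx',P'x+Q'x')$ is a morphism if and only if
$$f_{B'}(Px+Qf_B(x))=P'x+Q'f_B(x)\qquad\mbox{for all }x\in E^n.$$
As the powers of $\sigma$ are linearly independent, we may compare
coefficients. Those of $x^{\sigma^2}$ give
$$Q^\sigma+\sum_{\substack{3\leq i,j\leq t-1\\ i+j=t+2}}
B'_iQ^{\sigma^i}B_j=0.$$
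If $Q\neq0$ and its last nonzero row is the $a$--th, then the $a$--th row
of the sum is zero, a contradiction. Hence $Q=0$. The other coefficients
now give $P'=0$, $Q'=P^\sigma$ and (\ref{eq:hom}).
\end{proof}

Let $V_a$ be the set of all $(x,x')$ such that $x$ and $x'$ vanish beyond
the $a$--th coordinate. Taking the $a$--th coordinates is a morphism
\begin{equation}\label{eq:filt}
(V_a,S_B\cap V_a)\longrightarrow R\qquad\mbox{with kernel }V_{a-1}.
\end{equation}

\begin{example}\label{ex:lines}
Applying (\ref{eq:filt}) with the least $a$ such that $V_a$ contains a
given line of weight $t$, we see from Lemma \ref{lem:schur} that all such
lines have type $R$. Let $B_3$ have rank $\rho$ and let the other $B_j$ be
zero. By (\ref{eq:hom}), $|\Hom(R,S_B)|=q^{t(n-\rho)}$, so there are
exactly $[n-\rho]_t$ lines of weight $t$. For $\rho\geq1$ the linear set is
not of pseudoregulus type. This works for all $n\geq2$, $t\geq 4$ and
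$q\geq2$, whereas \cite[Example 4.6]{LMPT} requires $q>3$.
\end{example}

We can now find the exact threshold in Corollary \ref{cor:threshold} for
$h=1$. Let $s_0$ be the largest $s<t$ such that $\End(W)\cong\F_{q^s}$ for
some maximum scattered $W\subseteq E^2$; if there is none, read $[n]_{s_0}$
as $0$. Put $\varepsilon=0$ if $(q,t)\in\{(2,4),(2,6)\}$, and
$\varepsilon=1$ otherwise.

\begin{theorem}\label{thm:sharp}
Let $n\geq 2$ and $t\geq 4$. The largest number of lines of weight $t$ in a
scattered linear set of $\PG(2n-1,q^t)$ not of pseudoregulus type is
$\max\{[n-1]_t+\varepsilon,\,[n]_{s_0}\}$, and it is attained by a maximum
scattered one. For $n\geq4$ this number is $[n-1]_t+\varepsilon$.
\end{theorem}

\begin{proof}
Let $\varepsilon=1$. The upper bound and the last assertion follow as in
Corollary \ref{cor:threshold}, and $[n]_{s_0}$ is attained by $W^n$ with
$\End(W)\cong\F_{q^{s_0}}$. By Theorem \ref{thm:long}, $[n-1]_t+1$ is
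attained by $R^{n-1}\oplus W$ for any maximum scattered
$W=\{(x,f(x)):x\in E\}$ not isomorphic to $R$. If $t\notin\{4,6\}$, take
$f(x)=x^{\sigma^a}$ with $\gcd(a,t)=1$ and $a\not\equiv\pm1\pmod t$.
Otherwise $q>2$, and we take $f(x)=\delta x^\sigma+x^{\sigma^{-1}}$ with
$N_{q^t/q}(\delta)\neq0,1$, which is scattered by \cite[Theorem 2]{LP}. In
both cases $f(\alpha x+\beta x^\sigma)$ is a combination of $x$ and
$x^\sigma$ only if $\alpha=\beta=0$. Hence $W\not\cong R$.

Let $\varepsilon=0$. A maximum scattered linear set of $\PG(1,2^t)$ misses
two points. So we may assume that it is the graph of an additive
permutation $f$ such that $f(x)/x$ is injective on $E^*$. By Payne's
theorem \cite{Pa}, $f(x)=cx^{2^a}$ with $\gcd(a,t)=1$, and here
$a\equiv\pm1\pmod t$. Thus $R$ is the only type. By Theorem \ref{thm:long},
a set not of pseudoregulus type has at most $[n-1]_t$ lines of weight $t$,
and Example \ref{ex:lines} attains this number.
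\end{proof}

For $n=2,3$ the answer involves the parameter $s_0$ of the projective line,
which we do not determine in general.

Let now $t\geq5$. For $m\times m$ matrices $A,C$ over $K$, let $L(A,C)$ be
the linear set of $\PG(8m-1,q^t)$ defined by $S_B$, where
$$B_3=\begin{pmatrix}0&1&0&0\\0&0&1&0\\0&0&0&1\\0&0&0&0\end{pmatrix},
\qquad
B_4=\begin{pmatrix}0&1&0&0\\0&0&A&0\\0&0&0&C\\0&0&0&0\end{pmatrix}$$
are written in $m\times m$ blocks, and $B_j=0$ for $j>4$.

\begin{theorem}\label{thm:wild}
Let $t\geq5$. The maximum scattered linear sets $L(A,C)$ and $L(A',C')$ are
projectively equivalent if and only if $(A,C)$ and $(A',C')$ are
simultaneously similar over $\F_q$. They are $\PGaL$--equivalent if and only
if $(A^\tau,C^\tau)$ and $(A',C')$ are simultaneously similar for some
$\tau\in\Aut(\F_q)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:rigid} and Proposition \ref{prop:triang}, projective
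equivalence means that some invertible $X=P^\sigma$ satisfies
$B_3X^{\sigma^2}=XB_3$ and $B_4'X^{\sigma^3}=XB_4$. By the first equation,
$X$ is block upper triangular and its diagonal blocks satisfy
$X_a=X_{a+1}^{\sigma^2}$. The blocks just above the diagonal in the second
equation give
$$X_2^{\sigma^3}=X_1,\qquad A'X_3^{\sigma^3}=X_2A,\qquad
C'X_4^{\sigma^3}=X_3C.$$
So $X_2^{\sigma^3}=X_2^{\sigma^2}$, and all $X_a$ are equal to one
invertible matrix $Y$ over $K$, with $A'Y=YA$ and $C'Y=YC$. Conversely, for
such a $Y$ take $X={\rm diag}(Y,Y,Y,Y)$. The second assertion follows
because $\tau\in\Aut(E)$ maps $L(A,C)$ to $L(A^\tau,C^\tau)$.
\end{proof}

\section{Maximum scattered $\F_q$--linear sets of $\PG(r-1,q^4)$}
\label{sec:four}

In this section $t=4$. Fix $\omega,\eta\in\F_{q^2}$ with
$\omega+\omega^q=1$ and $\eta^q=-\eta\neq0$. For a square matrix $M$ over
$K$ put
$$\widehat M=\omega+\eta M,$$
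scalars being identified with scalar matrices. The matrices $\widehat M$
are exactly the matrices $H$ over $E$ with $H^\sigma=1-H$. The polynomial
$\chi(X)=(X+\omega/\eta)(X-\omega^q/\eta)$ has two distinct conjugate
roots, so it is irreducible in $K[X]$, and
$\widehat M^2-\widehat M=\eta^2\chi(M)$.

\subsection{A canonical endomorphism}

Call a pair $(V,U)$ {\it admissible} if $V=U\oplus\xi U$ for one, and hence
for every, $\xi\in\F_{q^2}\setminus K$. Maximum scattered pairs are
admissible. Let $(V,U)$ be admissible, with $\dim V=r$. On
$\oU=E\otimes_KU$ we have the semilinear map $\psi=\sigma\otimes1$, and we
identify $K$--linear maps of $U$ with $E$--linear maps of $\oU$ commuting
with $\psi$. Let $\Gamma$ be the kernel of the natural surjection
$\oU\to V$, and put $\Gamma_i=\psi^i\Gamma$, with indices modulo $4$.
Geometrically, $\Gamma$ is the center from which the subgeometry defined by
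$U$ is projected onto $L_U$.

The subspace $\Gamma_0\cap\Gamma_2$ is $\psi^2$--invariant, so it is
spanned by vectors $1\otimes u+\xi\otimes v$. Such a vector lies in
$\Gamma$ only if $u=v=0$. As $\dim\Gamma=r$, we get
$\oU=\Gamma_0\oplus\Gamma_2$ (for $r=2$, cf.\ \cite[Proposition 3.1]{CZ}).
Let $\pi_i$ be the projection onto $\Gamma_i$ along $\Gamma_{i+2}$. Then
$\psi\pi_i\psi^{-1}=\pi_{i+1}$ and $\pi_{i+2}=1-\pi_i$. The morphisms of
admissible pairs correspond to the $K$--linear maps $U\to U'$ sending
$\Gamma$ into $\Gamma'$, that is, to those intertwining $\pi_0$ and
$\pi_0'$.

\begin{lemma}\label{lem:ND}
Two admissible pairs are isomorphic if some $E$--linear bijection
$\oU\to\oU'$ intertwines $\pi_0$ with $\pi_0'$ and $\pi_1$ with $\pi_1'$.
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_4$ be a $K$--basis of $E$, and write
$\pi_0=\sum_j\xi_j\otimes A_j$ with $A_j$ a $K$--linear map of $U$;
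similarly for $\pi'_0$. Then $\pi_i=\sum_j\xi_j^{q^i}\otimes A_j$, and the
matrix $(\xi_j^{q^i})$ is invertible. The given bijection intertwines all
the $\pi_i$, so the quadruples $(A_j)$ and $(A_j')$ are simultaneously
similar over $E$. By the Noether--Deuring theorem \cite[\S29]{CR} they are
simultaneously similar over $K$.
\end{proof}

As in the classical study of two projections (see \cite{Ha}), put
$$z=(\pi_0-\pi_1)^2,\qquad y=\pi_0\pi_1-\pi_1\pi_0.$$
Using only $\pi_i^2=\pi_i$, one checks that $z$ commutes with $\pi_0$ and
$\pi_1$, and that
\begin{gather}
\pi_0\pi_1\pi_0=(1-z)\pi_0,\qquad y\pi_0=\pi_2y,\qquad y^2=z^2-z,
\label{eq:id}\\
\pi_1=(1-z)\pi_0+z\pi_2+y(\pi_2-\pi_0).\label{eq:pi1}
\end{gather}
Moreover,
$$\psi z\psi^{-1}=(\pi_0+\pi_1-1)^2=1-z,\qquad
\psi y\psi^{-1}=\pi_1\pi_2-\pi_2\pi_1=y.$$
Therefore $Z=(z-\omega)/\eta$ commutes with $\psi$ and with $\pi_0$. So
$Z\in\End(U)$; in particular $Z$ acts on $V$. Every morphism of admissible
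pairs commutes with $Z$ and $y$, and $y^2=\eta^2\chi(Z)$.

Call an admissible pair {\it ordinary} if $y$ is invertible, and
{\it exceptional} if $y$ is nilpotent. By the Fitting decomposition for
$\chi(Z)$, every admissible pair is the direct sum of an ordinary pair and
an exceptional one, and isomorphisms preserve this decomposition.

\subsection{Ordinary pairs}

Let $M$ be an $r\times r$ matrix over $K$ with $\chi(M)$ invertible. For
$\theta\in E[M]$ write $\theta_i=\theta^{\sigma^i}$.

\begin{lemma}\label{lem:theta}
There is $\theta\in E[M]$ such that $\theta_0-\theta_2$ is invertible and
\begin{equation}\label{eq:cross}
(\theta_0-\theta_1)(\theta_2-\theta_3)
=\widehat M(\theta_0-\theta_2)(\theta_1-\theta_3).
\end{equation}
\end{lemma}

\begin{proof}
We have $E[M]=E\otimes_KS$ with $S=K[M]$. Splitting $S$ into factors, we
may assume that $S$ is local, with residue field $k$. Let $Q(\theta)$ be
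the left side of (\ref{eq:cross}) minus the right side. From
$\widehat M^\sigma=1-\widehat M$ and the identity
\begin{equation}\label{eq:pl}
(\theta_0-\theta_2)(\theta_1-\theta_3)
=(\theta_0-\theta_1)(\theta_2-\theta_3)
+(\theta_0-\theta_3)(\theta_1-\theta_2)
\end{equation}
we get $Q(\theta)^\sigma=Q(\theta)$. Also $Q(\theta+s)=Q(\theta)$ for
$s\in S$. So $Q$ is a ternary quadratic form over $S$ on $(E/K)\otimes_KS$.

Reduce $Q$ to $k$ and extend scalars to an algebraic closure. In the
coordinates $X_0,\dots,X_3$ given by the four embeddings of $E$, taken
modulo $(1,1,1,1)$, the form becomes
$$(X_0-X_1)(X_2-X_3)-\zeta(X_0-X_2)(X_1-X_3),$$
where $\zeta\neq0,1$ because $\chi(M)$ is invertible. Normalizing $X_3=0$
gives $X_0X_2-\zeta X_0X_1-(1-\zeta)X_1X_2$. This is a nonsingular conic in
every characteristic, so it has $|k|+1$ points over $k$.

Its points with $(X_0-X_2)(X_1-X_3)=0$ are the four points at which three
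of the $X_i$ are equal. If $k\neq K$, then $|k|+1>4$. If $k=K$, none of the
four is rational, since an element of $E$ with three equal conjugates lies
in $K$. So there is a point over $k$ with $X_0\neq X_2$ and $X_1\neq X_3$.
By Hensel's lemma it lifts to a zero $\theta$ of $Q$ over $S$, and
$\theta_0-\theta_2$ is invertible because its reduction is.
\end{proof}

For any $\theta$ as in Lemma \ref{lem:theta} put
$$U_M=\{x+\theta x':x,x'\in K^r\}\subseteq E^r.$$

\begin{prop}\label{prop:ord}
The pair $U_M$ is ordinary, and its isomorphism class does not depend on
$\theta$. Every ordinary pair is isomorphic to some $U_M$, and
$U_M\cong U_{M'}$ if and only if $M$ and $M'$ are similar. Moreover, $U_M$
is scattered if and only if $M$ has no eigenvalue in $K$.
\end{prop}

\begin{proof}
If $x+\theta x'=0$ with $x,x'\in\F_{q^2}^r$, then
$(\theta_0-\theta_2)x'=0$, so $x=x'=0$. Hence $U_M$ has rank $2r$ and is
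admissible. Identify $\oU_M$ with $E^r\times E^r$. Then $\Gamma_i$ is the
image of $\gamma_i:v\mapsto(-\theta_iv,v)$, and
$$\pi_1\gamma_0(v)=\gamma_1\Big(\frac{\theta_0-\theta_3}
{\theta_1-\theta_3}\,v\Big),\qquad
\pi_0\gamma_1(v)=\gamma_0\Big(\frac{\theta_1-\theta_2}
{\theta_0-\theta_2}\,v\Big).$$
By (\ref{eq:id}), (\ref{eq:cross}) and (\ref{eq:pl}) we obtain
$z\gamma_0(v)=\gamma_0(\widehat Mv)$. Conjugating by $\psi^2$ gives the
same on $\Gamma_2$. Thus $Z$ acts on $V=E^r$ as $M$, and $U_M$ is ordinary.

Now let $(V,U)$ be any ordinary pair. By (\ref{eq:id}), $y$ maps $\Gamma_0$
bijectively onto $\Gamma_2$, and it commutes with $Z$. So the actions of
$Z$ on $\Gamma_0$, on $\Gamma_2$ and on $V\cong\oU/\Gamma_0$ are similar.
Identify $\Gamma_0\times\Gamma_0$ with $\oU$ by $(v,v')\mapsto v+yv'$. Then
$$\pi_0(v,v')=(v,0),\qquad z(v,v')=(zv,zv'),\qquad
y(v,v')=((z^2-z)v',v),$$
and $\pi_1$ is given by (\ref{eq:pi1}). By Lemma \ref{lem:ND}, the
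similarity class of $Z$ on $V$ is therefore a complete invariant of
ordinary pairs. The invariant factors of $Z$ on $\oU$ lie in $K[X]$, and
they are those of $Z$ on $V$, each taken twice. So $Z$ acts on $V$, in a
suitable basis, as a matrix $M$ over $K$, and $U\cong U_M$.

Suppose that $M$ has an eigenvector $x\in K^r$. Then $\theta x=\lambda x$
with $\lambda\neq\lambda^{q^2}$, and $x,\lambda x\in U_M$. So $U_M$ is not
scattered. Conversely, suppose that a point $Ev$ contains a
$2$--dimensional $K$--subspace $W$ of $U_M$. Then $(Ev,W)$ is admissible
and its inclusion in $(E^r,U_M)$ is a morphism. Hence $Mv=\mu v$ for some
$\mu\in E$ with $\mu W\subseteq W$. As $W$ is a vector space over $K(\mu)$,
we have $\mu\in\F_{q^2}$, and admissibility gives $\mu\in K$.
\end{proof}

\subsection{Exceptional pairs}

For a nilpotent $n\times n$ matrix $N$ in upper triangular Jordan form,
Section \ref{sec:class} provides the maximum scattered subspace
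$$S_N=\{(x,\,x^\sigma+Nx^{\sigma^3}):x\in E^n\}\subseteq E^{2n}.$$

\begin{prop}\label{prop:exc}
The pair $S_N$ is exceptional. Every exceptional pair is isomorphic to some
$S_N$, and $S_N\cong S_{N'}$ if and only if $N$ and $N'$ are similar.
\end{prop}

\begin{proof}
Identify $\overline R$ with $E^4$ so that $(x,x^\sigma)$ corresponds to
$(x,x^\sigma,x^{\sigma^2},x^{\sigma^3})$. Then all $\Gamma_i$ are
coordinate subspaces, so $y=0$ for $R$. Since morphisms commute with $y$,
(\ref{eq:filt}) shows that $y$ maps $S_N\cap V_a$ into $S_N\cap V_{a-1}$.
Hence $S_N$ is exceptional.

If $S_N\cong S_{N'}$, then (\ref{eq:hom}) gives an invertible $X$ with
$N'X^{\sigma^2}=XN$. So $(N')^aX^{\sigma^{2a}}=XN^a$ for all $a$. The powers
of $N$ and $N'$ thus have the same ranks, and $N$ and $N'$ are similar. The
converse is clear. We have therefore one class in $E^{2n}$ for each
partition of $n$. It remains to show that an exceptional pair has even
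dimension $2n$ and is determined by a partition of $n$.

Let $(V,U)$ be exceptional. As $z^2-z$ is nilpotent, $\oU=G\oplus\psi G$,
where $z$ is nilpotent on $G$ and $1-z$ is nilpotent on $\psi G$. The space
$G$ is invariant under $\psi^2$, $y$ and the $\pi_i$. Put
$\Theta=G\cap\Gamma_0$. Then $G\cap\Gamma_2=\psi^2\Theta$, and so
$$\oU=\Theta\oplus\psi\Theta\oplus\psi^2\Theta\oplus\psi^3\Theta.$$
Hence $\dim V=2n$ with $n=\dim\Theta$. By (\ref{eq:id}), $\nu=\psi^2y$ is a
nilpotent semilinear map of $\Theta$. Exactly as in the linear case,
$\Theta$ has a basis made of chains $v,\nu v,\nu^2v,\dots$, and the lengths
of the chains form a partition of $n$.

Suppose that two exceptional pairs give the same partition. Then there is
an $E$--linear bijection $g:\Theta\to\Theta'$ with $g\nu=\nu'g$. Extend it
to $\oU$ by $g(\psi^iv)=\psi^ig(v)$ for $v\in\Theta$. The extension is
$E$--linear, intertwines $\psi$ and $y$, maps $G$ onto $G'$, and
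intertwines $\pi_0$ on $G$. Since $z$ is nilpotent on $G$, iterating
$z=z^2-y^2$ expresses $z$ on $G$ as a polynomial in $y^2$, which can be
taken to be the same for both pairs. So $g$ intertwines $z$ on $G$, and
then $\pi_1$ on $G$ by (\ref{eq:pi1}). Conjugating by $\psi$, we see that
$g$ intertwines all the $\pi_i$ on $\psi G$ as well. Hence the two pairs
are isomorphic.
\end{proof}

\subsection{The classification}

Let $M$ be an $r\times r$ matrix over $K$ with no eigenvalue in $K$. It is
similar to $M_1\oplus M_0$, where $\chi(M_1)$ is invertible and $M_0$ has
elementary divisors $\chi^{m_1},\dots,\chi^{m_k}$; either summand may be
absent. Let $N$ be the nilpotent Jordan matrix with blocks of sizes
$m_1,\dots,m_k$, and let $L(M)$ be the linear set of $\PG(r-1,q^4)$ defined
by $U_{M_1}\oplus S_N$.

\begin{theorem}\label{thm:main}
Let $r\geq2$ and let $q$ be any prime power. Up to projectivities, the
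maximum scattered $\F_q$--linear sets of $\PG(r-1,q^4)$ are exactly the
sets $L(M)$, where $M$ is an $r\times r$ matrix over $\F_q$ with no
eigenvalue in $\F_q$. Moreover:
\begin{itemize}
\item[(a)] $L(M)$ and $L(M')$ are projectively equivalent if and only if
$M$ and $M'$ are similar;
\item[(b)] they are $\PGaL$--equivalent if and only if $\widehat{M'}$ is
similar to $(\widehat M)^\tau$ for some $\tau\in\Aut(\F_{q^4})$;
\item[(c)] $L(M)$ is of pseudoregulus type if and only if $\chi(M)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
An admissible pair is scattered if and only if its ordinary and exceptional
summands are. So the first assertion and (a) follow from Propositions
\ref{prop:ord} and \ref{prop:exc} and Lemma \ref{lem:rigid}.

Let $\tau\in\Aut(E)$. It fixes $S_N$. Applying $\tau$ to (\ref{eq:cross})
shows that it maps $U_{M_1}$ to $U_{M_1'}$, where
$\widehat{M_1'}=(\widehat{M_1})^\tau$. The matrix $\widehat{M_0}$ has
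elementary divisors $X^{m_i}$ and $(X-1)^{m_i}$, so it is similar to
$(\widehat{M_0})^\tau$. Thus (b) follows from (a).

Finally, $R_{\{0,3\}}\cong R$. So, by Theorem \ref{thm:notrans} (or by
definition if $r=2$), the sets of pseudoregulus type are the sets
projectively equivalent to the one defined by $R^{r/2}$. This is the case
in which $M_1$ is absent and $N=0$, that is, $\chi(M)=0$.
\end{proof}

To count the orbits, let $\Omega=\{\zeta\in\F_{q^2}:\zeta+\zeta^q=1\}$. For
a divisor $j$ of $2e$ put
$$G_j(x)=H_j(x)\prod_O(1-x^{|O|}),\qquad
H_j(x)=\begin{cases}
1/(1-p^{j/2}x)&\mbox{if }j\nmid e,\\
(1+x)/(1-p^jx^2)&\mbox{if }j\mid e,\ p\mbox{ odd},\\
1/(1-p^jx^2)&\mbox{if }j\mid e,\ p=2,
\end{cases}$$
where $O$ runs over the orbits of $\zeta\mapsto\zeta^{p^j}$ on $\Omega$.

\begin{cor}\label{cor:count}
Let $r\geq 2$. The numbers of orbits of maximum scattered $\F_q$--linear
sets of $\PG(r-1,q^4)$ under ${\rm PGL}(r,q^4)$ and under $\PGaL(r,q^4)$
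are the coefficients of $x^r$ in
$$\prod_{i\geq1}\frac{(1-x^i)^q}{1-qx^i}\qquad\mbox{and}\qquad
\frac1{2e}\sum_{j\mid2e}\varphi\Big(\frac{2e}j\Big)\prod_{i\geq1}G_j(x^i),$$
respectively.
\end{cor}

\begin{proof}
On $\overline{\F}_p$ consider the maps $\phi:\zeta\mapsto\zeta^p$ and
$\iota:\zeta\mapsto1-\zeta$. Let $D_i$ be the multiset of the eigenvalues
of the Jordan blocks of size $i$ of $\widehat M$, one for each block. The
classes in Theorem \ref{thm:main}(a) correspond to the sequences $(D_i)$ of
finite multisets which are invariant under $\iota\phi^e$, avoid
$\Omega=\omega+\eta K$, and satisfy $\sum_ii|D_i|=r$. By (b), the
$\PGaL$--orbits correspond to the orbits of $\phi$ on these sequences, and
$\phi^{2e}$ acts trivially on them.

We claim that $H_j$ counts, by size, the multisets invariant under both
$\iota\phi^e$ and $\phi^j$. If $j\mid e$, these are the multisets invariant
under $\iota$ and $\phi^j$. Such a multiset consists of the roots of
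$g(X^2-X)$, with $g$ monic over $\F_{p^j}$, possibly with one more copy of
$1/2$ when $p$ is odd. If $j\nmid e$, then $j$ is even and $2e/j$ is odd,
so the two maps generate the same group as $\iota\phi^{j/2}$. This map is
conjugate to $\phi^{j/2}$ by an affine substitution, namely the one given
by $\omega$ and $\eta$ for $p^{j/2}$ in place of $q$. So the invariant
multisets correspond to the monic polynomials over $\F_{p^{j/2}}$. This
proves the claim.

Removing the orbits in $\Omega$ turns $H_j$ into $G_j$. Hence the sequences
fixed by $\phi^j$ are counted by $\prod_iG_j(x^i)$. The case $j=2e$ gives
the first formula, and Burnside's lemma gives the second.
\end{proof}

\begin{example}
For $r=2,3,4$ the numbers of projective classes are
$$\frac{q(q-1)}2,\qquad\frac{q^3-q}3,\qquad\frac{q(q-1)(3q^2+q+6)}8.$$
The first is the number found in \cite[Theorem 4.5]{CZ}. Up to
collineations, there is one maximum scattered $\F_2$--linear set in
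$\PG(2,16)$, and there are four in $\PG(3,16)$.
\end{example}

\begin{remark}
Choose a $K$--basis of $U$. The centers $\Gamma$ of maximum scattered
subspaces are then exactly the $r$--dimensional subspaces of $E^{2r}$ in
which the entries of every nonzero vector span a $K$--space of dimension at
least $3$. These are the $\F_{q^4}$--linear MRD codes of length $2r$ and
minimum rank distance $3$. Propositions \ref{prop:ord} and \ref{prop:exc}
therefore classify these codes up to ${\rm GL}(2r,q)$, and the number of
classes is given by the first formula of Corollary \ref{cor:count}.
\end{remark}

\end{document}
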